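\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\M{\mathcal{M}_{g}}
\def\H{\mathcal{H}_{g}}
\def\Sg{\Sigma_{g}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Two conjugate generators]
{On generating mapping class groups by two conjugate elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Monden showed that the mapping class group of a closed oriented surface has a generating pair of pseudo-Anosov elements, and that from genus nine on the two elements can be conjugate and of arbitrarily large dilatation.
We give a short proof of these results, which lowers nine to the optimal value two.
The same argument applies to the hyperelliptic mapping class group.
We also show that, in every positive genus, both groups are generated by two conjugate reducible elements of infinite order.
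\end{abstract}

\maketitle

\section{Introduction}
We write $\M$ for the mapping class group of the closed oriented surface $\Sg$ of genus $g\geq 1$, and $\H$ for the hyperelliptic mapping class group, that is, the centralizer in $\M$ of a hyperelliptic involution.
The two groups coincide when $g\leq 2$.

Finite sets of Dehn twists generating $\M$ were found by Dehn \cite{De}, Lickorish \cite{Li} and Humphries \cite{Hu}, and for $\H$ by Birman and Hilden \cite{BH}.
Wajnryb \cite{Wa} discovered that two elements suffice for $\M$.
Korkmaz \cite{Ko} then showed that one of them can be a Dehn twist, and also that both can have finite order.
For $\H$, a generating pair of elements of finite order is due to Stukow \cite{St}.

Every mapping class is periodic, reducible or pseudo-Anosov \cite{Th}, so one may ask for generating pairs of each type.
Hirose and Monden settled the pseudo-Anosov case.
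(On the torus, pseudo-Anosov means Anosov.)

\begin{thm}[{\cite[Theorem 1.1]{HM}}]\label{thm:A}
Let $g\geq 1$.
Each of $\M$ and $\H$ has a generating set consisting of two pseudo-Anosov elements.
\end{thm}

Lanier and Margalit \cite{LM} found pseudo-Anosov normal generators of $\M$ with arbitrarily large dilatation.
Hirose and Monden sharpened this by showing that two conjugates of such an element can generate $\M$ when $g\geq 9$, and three when $g\geq 3$ \cite[Theorem 1.2]{HM}.
They left open whether two conjugate pseudo-Anosov elements can generate $\H$.
They also generated $\M$ by two conjugate reducible elements of infinite order when $g\geq 8$, by three when $g\geq 3$, and $\H$ by two when $g\geq 1$ \cite[Theorems 1.3 and 1.4]{HM}.

The purpose of this paper is to give a simpler proof of all these results.
We obtain them in the following stronger form, where conjugacy is taken in the group being generated.

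\begin{thm}\label{thm:B}
Let $g\geq 2$ and $L>1$.
Each of $\M$ and $\H$ is generated by two conjugate pseudo-Anosov elements of dilatation greater than $L$.
\end{thm}

\begin{thm}\label{thm:C}
Let $g\geq 1$.
Each of $\M$ and $\H$ is generated by two conjugate reducible elements of infinite order.
\end{thm}

Theorem~\ref{thm:B} contains Theorem~\ref{thm:A} except in genus one, where conjugate Anosov generators do not exist (Remark~\ref{rem:torus}).

The proof of Theorem~\ref{thm:B} uses one family of elements $f$ for both groups and all genera.
Each $f$ is a product of \emph{positive} twists along a tree of curves.
Such a product moves curves along a chain, and this quickly shows that $f$ and one Dehn twist $t$ generate the group.
It also forces $t$ to normalize $\langle f,tft^{-1}\rangle$, so that this subgroup can be identified in the abelianization.
This step replaces the computations with the lantern relation in \cite{HM}.
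Finally, Thurston's construction shows that $f$ is pseudo-Anosov and bounds its dilatation, so no train tracks are needed.
We do not use any earlier theorem on generation by two elements.

Several ideas come from earlier work.
A generating pair of the shape $f$, $tft^{-1}$ appears in \cite{Ko}, with $f$ periodic, and pairs of conjugates are exploited through their quotients in both \cite{Ko} and \cite{HM}.
Lemma~\ref{lem:normal} is an analogue, for subgroups with two generators, of the well-suited curve criterion for normal closures in \cite{LM}.
The elements $u_i$ of Lemma~\ref{lem:even} occur in \cite[Section 3]{HM}.
The link between Thurston's construction and Coxeter elements is developed by Leininger \cite{Le}.
For $\H$, our proof of Theorem~\ref{thm:C} is essentially that of \cite[Theorem 3.5]{HM}, based on the roots of Dehn twists of Margalit and Schleimer \cite{MS}.
What we add there is that a different conjugator yields $\M$.
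The same roots were recently used by Yang \cite{Ya} to construct Nielsen inequivalent generating pairs.

\section{Preliminaries}\label{sec:pre}
This section collects the standard results that we need, for which \cite{FM} is a general reference, and constructs our pseudo-Anosov and reducible elements.
Mapping classes are composed from right to left, and $t_c$ is the right-handed Dehn twist about a curve $c$.
Recall that $ht_ch^{-1}=t_{h(c)}$, that twists about disjoint curves commute, and that $t_at_bt_a=t_bt_at_b$ if $a$ and $b$ meet once.

A \emph{chain} is a sequence of simple closed curves in which consecutive curves meet once and all other pairs are disjoint.
If $s_1,\dots,s_m$ are the twists about the curves of a chain, the relations just recalled give
\begin{equation}\label{eq:shift}
(s_1s_2\cdots s_m)\,s_i\,(s_1s_2\cdots s_m)^{-1}=s_{i+1}\qquad(1\leq i<m).
\end{equation}

Let $\alpha_1,\dots,\alpha_{2g+1}$ be the standard chain on $\Sg$, each curve of which is preserved by the hyperelliptic involution, and put $t_i=t_{\alpha_i}$.
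The complement of $\alpha_1\cup\dots\cup\alpha_{2g}$ is a disk.
For $2\leq k\leq g$, let $\beta_k$ and $\beta_k'$ be the two boundary curves of a regular neighborhood of $\alpha_1\cup\dots\cup\alpha_{2k-1}$.
Each of them meets $\alpha_{2k}$ once and misses the other $\alpha_i$.
Both $\beta_g$ and $\beta_g'$ are isotopic to $\alpha_{2g+1}$.
We use three \emph{chain relations} \cite[Section 4.4.1]{FM}:
\begin{align}
(t_1t_2\cdots t_{2k-1})^{2k}&=t_{\beta_k}t_{\beta_k'},\label{eq:odd}\\
(t_1t_2\cdots t_{2g})^{4g+2}&=1,\label{eq:even}\\
(t_1^2t_2\cdots t_{2g-1})^{2g-1}&=t_{2g+1}^2.\label{eq:root}
\end{align}
To treat $\M$ and $\H$ together, we set
\[
G_k=\langle t_1,t_2,\dots,t_{2g},t_{\beta_k}\rangle\qquad(2\leq k\leq g).
\]
By \eqref{eq:odd}, this group also contains $t_{\beta_k'}$.

\begin{thm}[Humphries \cite{Hu}, Birman--Hilden \cite{BH}]\label{thm:gen}
For $g\geq 2$, we have $G_2=\M$ and $G_g=\H$.
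\end{thm}

In the next theorem a multicurve may have parallel components, and $T_{\mathcal A}$ denotes the product of the twists about all components of a multicurve $\mathcal A$.

\begin{thm}[Thurston \cite{Th}; see also {\cite[Section 5]{Le}}]\label{thm:Th}
Let $\mathcal A=a_1\cup\dots\cup a_r$ and $\mathcal B=b_1\cup\dots\cup b_s$ be multicurves that together fill $\Sg$.
Let $N$ be the matrix of geometric intersection numbers $i(a_j,b_l)$, and let $\mu$ be the largest eigenvalue of $N^{\mathsf T}N$.
If $\mu>4$, then $T_{\mathcal A}T_{\mathcal B}$ is pseudo-Anosov, and its dilatation $\lambda$ satisfies $\lambda+\lambda^{-1}=\mu-2$.
\end{thm}

We also recall a classical fact from the theory of Coxeter elements.

\begin{lem}[{\cite[Chapter V, \S 6.1]{Bo}}]\label{lem:tree}
Let $x_v$ be elements of a group, indexed by the vertices of a finite tree, such that nonadjacent vertices give commuting elements.
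Then the conjugacy class of the product of all the $x_v$ does not depend on the order of the factors.
\end{lem}
\begin{proof}
Let $v$ be a leaf and $v'$ its neighbor.
Permute the factors cyclically so that $x_{v'}$ comes first, and then commute $x_v$ into second place.
Regard $x_{v'}x_v$ as a single factor attached to $v'$, delete $v$, and apply induction.
\end{proof}

\begin{lem}\label{lem:pA}
For $2\leq k\leq g$ and $n\geq 2$, the element
\[
f_{k,n}=t_{\beta_k}^{\,n+1}\,t_{\beta_k'}^{\,n}\cdot t_1t_2\cdots t_{2g}\in G_k
\]
is pseudo-Anosov, with dilatation greater than $2n-1$.
\end{lem}
\begin{proof}
Put $w=t_{\beta_k}^{n+1}t_{\beta_k'}^{n}$.
Apply Lemma~\ref{lem:tree} to the path $t_1,\dots,t_{2g}$ with an extra vertex $w$ joined to $t_{2k}$.
It shows that $f_{k,n}$ is conjugate to
\[
(w\,t_1t_3\cdots t_{2g-1})(t_2t_4\cdots t_{2g})=T_{\mathcal A}T_{\mathcal B}.
\]
Here $\mathcal A$ consists of $\alpha_1,\alpha_3,\dots,\alpha_{2g-1}$, of $n+1$ copies of $\beta_k$ and of $n$ copies of $\beta_k'$, while $\mathcal B$ consists of $\alpha_2,\alpha_4,\dots,\alpha_{2g}$.
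These multicurves fill $\Sg$, because $\alpha_1,\dots,\alpha_{2g}$ already do.
The curve $\alpha_{2k}$ meets at least $2n+2$ components of $\mathcal A$, so the symmetric matrix $N^{\mathsf T}N$ has a diagonal entry that is at least $2n+2$.
Hence $\mu\geq 2n+2>4$.
By Theorem~\ref{thm:Th}, $f_{k,n}$ is pseudo-Anosov and $\lambda+\lambda^{-1}\geq 2n$.
\end{proof}

\begin{lem}[\cite{MS}]\label{lem:root}
For $g\geq 2$, put $A=t_1^2t_2\cdots t_{2g-1}$ and $R=t_{2g+1}A^{1-g}\in\H$.
Then $R^2=A$ and $R^{2g-1}=t_{2g+1}$.
The element $R$ is reducible and has infinite order.
\end{lem}
\begin{proof}
Both equalities follow from \eqref{eq:root}, since $A$ commutes with $t_{2g+1}$.
The element $R$ fixes $\alpha_{2g+1}$, and one of its powers is a Dehn twist.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}
We deduce both theorems from the following explicit statement.

\begin{thm}\label{thm:main}
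Let $2\leq k\leq g$ and $n\geq 2$, and suppose that $2g+2n+1$ is prime.
Then $f_{k,n}$ and $t_1f_{k,n}t_1^{-1}$ generate $G_k$.
\end{thm}

Its proof rests on two lemmas.
The first takes care of the branch point of the tree, and the second turns a generating pair into a pair of conjugates.

\begin{lem}\label{lem:even}
Let $s_1,\dots,s_m$ be the twists about the curves of a chain of even length $m$.
Then $\delta=s_1s_2\cdots s_m$ and $s_1s_2s_1^{-1}$ generate $\langle s_1,\dots,s_m\rangle$.
\end{lem}
\begin{proof}
Put $u_i=s_is_{i+1}s_i^{-1}$ for $1\leq i<m$, and let $K=\langle\delta,u_1\rangle$.
By \eqref{eq:shift}, every $u_i$ lies in $K$.
The braid relation gives $s_is_{i+1}=u_is_i=s_{i+1}u_i$.
Put $y=s_1s_3\cdots s_{m-1}$.
Pairing the factors of $\delta$ in two ways and using commutativity, we get
\begin{align*}
\delta&=(u_1s_1)(u_3s_3)\cdots(u_{m-1}s_{m-1})=u_1u_3\cdots u_{m-1}\cdot y,\\
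\delta&=s_1(s_3u_2)(s_5u_4)\cdots(s_{m-1}u_{m-2})s_m=y\cdot u_2u_4\cdots u_{m-2}\cdot s_m.
\end{align*}
The first line shows that $y\in K$, and then the second shows that $s_m\in K$.
By \eqref{eq:shift}, every $s_i$ lies in $K$.
\end{proof}

\begin{lem}\label{lem:normal}
Let $G$ be a group generated by $f$ and $t$.
If $f^3tf^{-3}$ commutes with $t$ and with $ftf^{-1}$, then $H=\langle f,tft^{-1}\rangle$ is normal in $G$, and $G/H$ is cyclic.
\end{lem}
\begin{proof}
Put $x_j=f^jtf^{-j}$ and $u=x_0x_1^{-1}$.
Then $tft^{-1}=uf$, so $H=\langle f,u\rangle$.
This group contains
\[
v=u\cdot fuf^{-1}\cdot f^2uf^{-2}=t\,x_3^{-1}.
\]
Since $x_3$ commutes with $t$ and $u$, we have $t^{\pm1}ut^{\mp1}=v^{\pm1}uv^{\mp1}\in H$.
The elements $tft^{-1}$ and $t^{-1}ft=(t^{-1}ut)^{-1}f$ also lie in $H$.
Thus $t$ normalizes $H$.
As $f\in H$, the subgroup $H$ is normal, and the image of $t$ generates $G/H$.
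\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $f=f_{k,n}$, $\beta=\beta_k$, $\beta'=\beta_k'$ and $w=t_\beta^{n+1}t_{\beta'}^n$.
By \eqref{eq:shift},
\begin{equation}\label{eq:f}
ft_if^{-1}=wt_{i+1}w^{-1}\qquad(1\leq i<2g),
\end{equation}
and the right-hand side equals $t_{i+1}$ unless $i+1=2k$.

We first show that $K=\langle f,t_1\rangle$ is all of $G_k$.
By \eqref{eq:f}, $K$ contains $t_1,\dots,t_{2k-1}$.
By \eqref{eq:odd}, it then contains $t_\beta t_{\beta'}$, and hence
\[
e=(t_\beta t_{\beta'})^{-n}f=t_\beta\,t_1t_2\cdots t_{2g}.
\]
So it contains
\[
(t_1\cdots t_{2k-1})^{-1}e=t_\beta\,t_{2k}\cdots t_{2g}
\qquad\text{and}\qquad
e\,t_{2k-1}e^{-1}=t_\beta t_{2k}t_\beta^{-1}.
\]
The chain $\beta,\alpha_{2k},\dots,\alpha_{2g}$ has even length.
Lemma~\ref{lem:even} therefore puts $t_\beta,t_{2k},\dots,t_{2g}$ in $K$, and $K=G_k$.

Now let $H=\langle f,t_1ft_1^{-1}\rangle$.
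Since $k\geq2$, equation \eqref{eq:f} gives $ft_1f^{-1}=t_2$ and $f^3t_1f^{-3}=wt_4w^{-1}$.
Both $w$ and $t_4$ commute with $t_1$ and $t_2$.
By Lemma~\ref{lem:normal}, $H$ is normal in $G_k$ with cyclic quotient.
In this quotient the braid relations force $t_1,\dots,t_{2g},t_\beta,t_{\beta'}$ to have a common image $\tau$.
We have $\tau^{2g+2n+1}=1$ because $f\in H$, and $\tau^{4g(2g+1)}=1$ by \eqref{eq:even}.
The prime $2g+2n+1$ exceeds $2g+1$, so it does not divide $4g(2g+1)$.
Hence $\tau=1$ and $H=G_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $n\geq 2$ such that $2n-1>L$ and $2g+2n+1$ is prime.
By Theorem~\ref{thm:gen}, it suffices to apply Lemma~\ref{lem:pA} and Theorem~\ref{thm:main} with $k=2$ for $\M$, and with $k=g$ for $\H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Only $g=1$ remains.
The group $\mathcal M_1=\mathcal H_1=\mathrm{SL}(2,\mathbb Z)$ is generated by
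$t_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$t_2=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$,
and hence by $t_1t_2^{-1}$ and $t_1^2t_2^{-1}$.
These have traces $3$ and $4$, so they are Anosov.
\end{proof}

\begin{rem}\label{rem:torus}
Theorem~\ref{thm:B} fails for $g=1$.
Suppose that $X$ and $Y$ generate $\mathrm{SL}(2,\mathbb Z)$ and have the same trace $x$, and put $z=\tr XY$.
The Fricke trace identity gives
\[
\tr(XYX^{-1}Y^{-1})-2=(z-2)(z+2-x^2).
\]
If a prime $p$ divided this number, then $X$ and $Y$ would have a common eigenvector over $\overline{\mathbb F}_p$, whereas $t_1$ and $t_2$ have none.
So both factors are $\pm1$, and their difference $x^2-4$ is $0$ or $\pm2$.
Thus $x=\pm2$, and $X$ is not Anosov.
\end{rem}

\section{Proof of Theorem~\ref{thm:C}}
For $g=1$, the conjugate twists $t_1$ and $t_2$ are the required generators.
Since $\mathcal M_2=\mathcal H_2$, it remains to consider two cases:
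\begin{enumerate}
\item[(a)] $G=\H$ with $g\geq 2$, where we put $\gamma=\alpha_3$;
\item[(b)] $G=\M$ with $g\geq 3$, where we put $\gamma=\beta_2$.
\end{enumerate}
In both cases there is an element $h\in G$ with
\begin{equation}\label{eq:h}
h(\alpha_2,\alpha_3,\dots,\alpha_{2g-1})=(\alpha_{2g},\dots,\alpha_4,\gamma)
\qquad\text{and}\qquad h(\alpha_{2g+1})=\alpha_1.
\end{equation}
In case (a), take the half twist $h=t_1(t_2t_1)\cdots(t_{2g+1}\cdots t_1)$, which sends $\alpha_i$ to $\alpha_{2g+2-i}$.
In case (b), both sequences in \eqref{eq:h} are chains of length $2g-2$.
The complement of a regular neighborhood of each is a one-holed torus, in which $\alpha_{2g+1}$, respectively $\alpha_1$, is a nonseparating curve.
So $h$ exists by the change of coordinates principle \cite[Section 1.3]{FM}.

In view of Lemma~\ref{lem:root}, the next theorem completes the proof of Theorem~\ref{thm:C}.

\begin{thm}
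In cases \textup{(a)} and \textup{(b)}, the elements $R$ and $hRh^{-1}$ generate $G$.
\end{thm}
\begin{proof}
Let $H$ be the subgroup that they generate.
By Lemma~\ref{lem:root}, $H$ contains $A$, $t_{2g+1}$, $hAh^{-1}$ and $ht_{2g+1}h^{-1}=t_1$.
Thus it contains $t_1^{-1}A=t_1t_2\cdots t_{2g-1}$, and so $t_1,\dots,t_{2g-1}\in H$ by \eqref{eq:shift}.

Again by \eqref{eq:shift}, we have $At_iA^{-1}=t_1t_{i+1}t_1^{-1}=t_{i+1}$ for $2\leq i\leq 2g-2$.
By \eqref{eq:h}, conjugation by $hAh^{-1}$ therefore carries each twist in the list $t_{2g},\dots,t_4,t_\gamma$ to the next one.
This list includes $t_{2g-1}\in H$, so the whole list lies in $H$.
Hence $H$ contains $t_1,\dots,t_{2g+1}$ and $t_\gamma$, and $H=G$ by Theorem~\ref{thm:gen}.
\end{proof}

\end{document}
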